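\documentclass[prd,nofootinbib,eqsecnum,tightenlines,11pt]{revtex4-1}

\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand\cB{{\mathcal B}}
\newcommand\cC{{\mathcal C}}
\newcommand\cM{{\mathcal M}}
\newcommand\cZ{{\mathcal Z}}
\newcommand\rin{r_{\rm in}}
\newcommand\rout{r_{\rm out}}

\begin{document}

\title{On the Event Horizon of Rotating Black Holes in DHOST Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The disformed Kerr metric is an exact rotating solution of Degenerate Higher Order Scalar Tensor (DHOST) theories. It is regarded as a black hole below a critical spin $a_c$, on the basis of numerical integration and of a regularity assumption. We determine its black hole region for all values of the spin $a$ and of the disformal parameter, without any assumption on the horizon. We prove that the solution is a black hole if and only if $a\le a_*$, where the extremal spin $a_*$ is given in closed form and is strictly larger than $a_c$. For $a>a_*$, every point is visible from infinity and the ring singularity is naked. The value $a_c$ marks instead a change in the shape of the horizon, which is twice continuously differentiable for $a\le a_c$ and has an equatorial crease or two conical tips for $a_c<a\le a_*$. Below $a_c$, we compute the exact differentiability class of the horizon and show that it is finite outside a set of parameters of measure zero, although the metric is analytic. The exceptional set is not empty: we give explicit parameters for which the non-Killing event horizon is analytic.
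\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Few exact rotating solutions are known in modified theories of gravity, and once such a solution has been found, one still has to decide whether it describes a black hole. In the Kerr geometry, the event horizon is a Killing horizon and its position follows from an algebraic equation. This property relies on circularity, which may fail beyond General Relativity. A stationary null hypersurface is then governed by a non-linear differential equation \cite{Johannsen,BabichevMazza}. That equation has many local solutions, it need not have a smooth global one, and it does not by itself say which solution, if any, bounds the region visible from infinity.

A basic example arises in Degenerate Higher Order Scalar Tensor (DHOST) theories \cite{LangloisNoui,BLN}. Starting from the stealth Kerr solution of \cite{Stealth}, Ben Achour, Liu, Motohashi, Mukohyama and Noui \cite{BLMMN} and, independently, Anson, Babichev, Charmousis and Hassaine \cite{ABCH} constructed the disformed Kerr metric, which depends on a mass, a spin $a$ and a disformal parameter $\alpha$. Whether it is a black hole was left open in \cite{BLMMN}. The most complete analysis of this question is that of \cite{ABCH}. There, a local expansion shows that a twice differentiable horizon requires $a\le a_c(\alpha)$, a candidate horizon is obtained numerically, and this candidate is argued to be an event horizon under a regularity assumption. The bound $a_c$ has since been quoted as a necessary condition for a smooth horizon \cite{SgrA}, and also used as the condition for a horizon to exist \cite{LISA}. More recently, the mechanics of non-Killing horizons has been developed assuming a regular horizon \cite{DelPorroMazza}, and the same geometry has reappeared in Ho\v{r}ava gravity, where its null hypersurfaces were studied perturbatively and numerically \cite{DeveciogluPark}. To our knowledge, there is no unconditional proof that the solution has an event horizon, and its nature for $a>a_c$ has not been determined.

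In this work, we solve this problem on the whole parameter space. We take $a>0$, $\alpha<1$ and $\alpha\ne0$, and we use units in which the asymptotic mass is $1$. Our results are the following.
\begin{enumerate}
\item[(i)] The solution is a black hole if and only if $a\le a_*(\alpha)$, where $a_*$ is given in Eq.~\eqref{astar}. The event horizon is then the graph $r=R(\theta)$ of the unique solution of the initial value problem \eqref{ivp}. For $a>a_*$, the black hole region is empty and the ring singularity is naked.
\item[(ii)] One has $a_c<a_*$ for every $\alpha$. The horizon is of class $C^2$ for $a\le a_c$, so that the necessary condition of \cite{ABCH} is also sufficient. For $a_c<a\le a_*$, it is not differentiable: it has a crease along the equator if $\alpha>0$, and a conical tip at each pole if $\alpha<0$.
\item[(iii)] For $a<a_c$ and outside a closed set $\cZ$ of parameters of measure zero, the horizon is of class $C^k$ if and only if $k<\nu$, where $\nu$ is the algebraic exponent \eqref{nu}. On $\cZ$, it is analytic. The set $\cZ$ contains a curve through the point \eqref{special}.
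\end{enumerate}

Our method consists in working directly with the light cones rather than searching for a smooth null hypersurface. Any surface which cannot be crossed outwards gives a lower bound on the horizon, and (ii) follows from two explicit surfaces of this kind. Such comparison arguments are familiar from the study of the minimal speed of reaction-diffusion fronts \cite{HadelerRothe}. Stationary horizons with corners were found earlier by Eskin and Hall for metrics in two space dimensions \cite{EskinHall}. For (iii), we use the classical Poincar\'e--Dulac normal form \cite{IY}.

We proceed as follows. In \S\ref{sec2}, we recall the solution and describe its light cones. In \S\ref{sec3}, we determine the black hole region and prove (i). In \S\ref{sec4}, we study the shape of the horizon and prove (ii) and (iii). Some consequences and open questions are discussed in \S\ref{sec5}. The explicit estimates are collected in Appendix~\ref{AppA} and the normal form is derived in Appendix~\ref{AppB}.

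\section{The disformed Kerr space-time}
\label{sec2}

This section contains the geometrical material used in the rest of the paper. In \S\ref{sec2A}, we write the solution in regular coordinates and define its black hole region. In \S\ref{sec2B}, we reduce its causal structure to a problem in the $(r,\theta)$ plane.

\subsection{The solution in regular coordinates}
\label{sec2A}

We follow the notations of \cite{BLMMN}, where $\rho\equiv r^2+a^2\cos^2\theta$ and $\Delta\equiv r^2+a^2-2Mr$. The disformed metric is the Kerr metric of parameters $(M,a)$ plus $\alpha\,d\tau^2$, and the scalar field is proportional to $\tau$. Here $\tau$ and $\varphi$ are the Doran coordinates \cite{Doran}, related to the Boyer--Lindquist time $t$ and azimuth $\psi$ by
\be
d\tau=dt+\frac{\sqrt{2Mr(r^2+a^2)}}{\Delta}\,dr\,,\qquad
d\varphi=d\psi+\frac{a}{\Delta}\sqrt{\frac{2Mr}{r^2+a^2}}\,dr\,.
\ee
With $V\equiv\sqrt{2Mr(r^2+a^2)}/\rho$, the line element reads
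\be
\label{metric}
ds^2=-(1-\alpha)\,d\tau^2+\frac{\rho}{r^2+a^2}\Big[dr+V\big(d\tau-a\sin^2\theta\,d\varphi\big)\Big]^2+\rho\,d\theta^2+(r^2+a^2)\sin^2\theta\,d\varphi^2\,.
\ee
For $\alpha<1$ and any $a$, this is an analytic Lorentzian metric on $\cM=\mathbb R_\tau\times(0,\infty)_r\times S^2$. The function $\tau$ is a time function, which we take to increase towards the future. The parameter of \cite{ABCH} is $D=-\alpha$.

The mass measured at infinity is $M_1=M/(1-\alpha)$ and the dimensionless spin measured at infinity is $\chi=\sqrt{1-\alpha}\,a/M_1$ \cite{ABCH}. From now on, we set $M_1=1$. We assume $a>0$ and $\alpha\neq0$, since $a=0$ and $\alpha=0$ give the Schwarzschild and Kerr metrics. The Ricci scalar is \cite{BLMMN,ABCH}
\be
\label{ricci}
{\mathcal R}=\frac{2\alpha a^2r\,(3\cos^2\theta-1)}{\rho^3}\,.
\ee

The inverse of \eqref{metric} is
\be
\label{inverse}
g^{-1}=-\frac{(\partial_\tau-V\partial_r)^2}{1-\alpha}+\frac{r^2+a^2}{\rho}\,\partial_r^2+\frac{1}{\rho}\,\partial_\theta^2+\frac{(\partial_\varphi+aV\sin^2\theta\,\partial_r)^2}{(r^2+a^2)\sin^2\theta}\,.
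\ee
In particular $g^{\tau r}>0$, $g^{\tau\theta}=g^{r\theta}=0$, $g^{\theta\theta}=1/\rho$ and $g^{rr}=P/\rho$, where\footnote{This is the function $P$ of \cite{ABCH}. The term proportional to $\alpha/(1-\alpha)$ in $g^{rr}$ is printed with the opposite sign in \cite{BLMMN}.}
\be
\label{P}
P= r^2-2r+a^2-\frac{2\alpha a^2r\sin^2\theta}{\rho}\,.
\ee

As usual for stationary space-times \cite{CCH}, the black hole region $\cB$ is the complement in $\cM$ of the chronological past of the asymptotic region $\{r>r_1\}$, and the event horizon is the boundary of $\cB$. We will see that the value of the large constant $r_1$ is irrelevant. We say that a point \emph{escapes} if it does not belong to $\cB$.

\subsection{Light cones and barriers}
\label{sec2B}

Let us fix a point off the axis and project its future timelike vectors on their components $(\dot r,\dot\theta)$. The image $\cC$ is an open convex cone, so it is the interior of the intersection of the half-planes containing it. A non-zero covector $n=n_r\,dr+n_\theta\,d\theta$ is negative on all future timelike vectors if and only if it is causal and $g^{-1}(n,d\tau)>0$. By \eqref{inverse}, this means $Pn_r^2+n_\theta^2\le0$ and $n_r>0$. There is no such covector if $P>0$, and otherwise the condition is $|n_\theta|\le\sqrt{-P}\,n_r$. Hence,
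\be
\label{cone}
\cC=\mathbb R^2\quad\text{if }P>0\,,\qquad\qquad
\cC=\big\{\dot r<-\sqrt{-P}\,|\dot\theta|\,\big\}\quad\text{if }P\le0\,.
\ee
The same inequality holds on the axis, with $|\dot\theta|$ the angular speed on the unit sphere. Indeed, $\partial_\varphi$ vanishes there and the angular part of $\rho\,g^{-1}$ reduces to the round one.

Conversely, a piecewise smooth path in the strip $0<\theta<\pi$ whose velocity lies in $\cC$ is the projection of a future timelike curve. One chooses suitable $(\dot\tau,\dot\varphi)$ locally, glues these choices by convexity, and integrates, using that the metric does not depend on $\tau$ and $\varphi$. We call such a path \emph{admissible}.

Now, let $w(\theta)>0$ be continuous on $[0,\pi]$ and $C^1$ on both $[0,\pi/2]$ and $[\pi/2,\pi]$. We call $w$ a \emph{barrier} if
\be
\label{barrier}
E[w]\equiv\Big(\frac{dw}{d\theta}\Big)^2+P(w,\theta)\le0\,.
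\ee
Consider $F=r-w(\theta)$ along a future timelike curve. At any zero of $F$, we have $P\le0$, and the right derivative of $F$ is at most $\dot r+\sqrt{-P}\,|\dot\theta|$, which is negative by \eqref{cone}. If the curve went from $F\le0$ to $F>0$, this would be contradicted at the last zero of $F$. We conclude that
\be
\label{trapped}
\{r\le w(\theta)\}\subset\cB\qquad\text{for every barrier }w\,.
\ee

\section{Black holes and naked singularities}
\label{sec3}

We now determine $\cB$. In \S\ref{sec3A}, we study the function $P$ and introduce the extremal spin $a_*$. We construct the event horizon for $a\le a_*$ in \S\ref{sec3B}, and we treat the case $a>a_*$ in \S\ref{sec3C}.

\subsection{The extremal spin}
\label{sec3A}

Both signs of $\alpha$ can be handled at once in terms of the variable
\be
x\equiv\sin^2\theta\quad\text{if }\alpha<0\,,\qquad\qquad x\equiv\cos^2\theta\quad\text{if }\alpha>0\,.
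\ee
Viewing $P$ as a function of $(r,x)$, we find in both cases
\be
\label{Px}
P_x=\frac{2|\alpha|a^2r\,(r^2+a^2)}{\rho^2}>0\,.
\ee
We call $x=0$ the \emph{outer latitude} and $x=1$ the \emph{inner latitude}. The outer latitude consists of the poles if $\alpha<0$, and it is the equator if $\alpha>0$. On each hemisphere, we write $x=\sin^2\sigma$, where $\sigma\in[0,\pi/2]$ is the angular distance to the outer latitude. A prime denotes $d/d\sigma$.

At fixed $r$, the function $P$ is largest at the inner latitude, where
\be
P(r,1)=r^2-2r+a^2\quad\text{if }\alpha>0\,,\qquad
P(r,1)=r^2-2r+a^2+\frac{2|\alpha|a^2}{r}\quad\text{if }\alpha<0\,.
\ee
Both functions are strictly convex for $r>0$. The first has a zero if and only if $a\le1$. The second has a positive zero if and only if $a^2\le\max_{r>0}\,r^2(2-r)/(r-2\alpha)$, and this maximum is attained at the positive root $r_*$ of $r^2-(1+3\alpha)r+4\alpha=0$. Hence, $P(r,1)$ has a positive zero if and only if $a\le a_*$, where
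\be
\label{astar}
a_*^2=\begin{cases}1&\text{if }0<\alpha<1\,,\\[2pt] r_*(4-3r_*)&\text{if }\alpha<0\,,\end{cases}
\qquad\quad r_*=\frac{1+3\alpha+\sqrt{(1-\alpha)(1-9\alpha)}}{2}\,.
\ee
For $\alpha<0$, one has $1<r_*<4/3$ and therefore $a_*<1$.

Let us assume that $a\le a_*$ and denote by $\rin$ the largest zero of $P(r,1)$. We claim that
\be
\label{Pr}
P_r=2(r-1)+2\alpha a^2\sin^2\theta\;\frac{r^2-a^2\cos^2\theta}{\rho^2}>0\qquad\text{for }r>\rin\,.
\ee
For $\alpha>0$, this follows from $r>\rin\ge1\ge a$. For $\alpha<0$, we use $\sin^2\theta\,(r^2-a^2\cos^2\theta)/\rho^2\le1/r^2$ to get $P_r(r,x)\ge P_r(r,1)$, which is positive for $r>\rin$ by convexity.

As a consequence, $P(\cdot,x)$ has exactly one zero $r_s(x)$ in $[\rin,\infty)$. This is the stationary limit surface of \cite{ABCH}. By \eqref{Px} and \eqref{Pr}, it satisfies $dr_s/dx<0$ for $x<1$, and it decreases from $\rout\equiv r_s(0)$ to $\rin=r_s(1)$.

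\subsection{Construction of the event horizon}
\label{sec3B}

For $a\le a_*$, we define $R(\sigma)$ by integrating
\be
\label{ivp}
R'=-\sqrt{\max\big(-P(R,x),0\big)}\,,\qquad R(\pi/2)=\rin\,,
\ee
from the inner latitude towards decreasing $\sigma$. A $C^1$ solution exists on $[0,\pi/2]$ by Peano's theorem, since the right-hand side is continuous and bounded for $R\ge\rin$. It is unique because, by \eqref{Pr}, the difference between two solutions cannot grow in the direction of integration.

The solution satisfies $R\le r_s$. Indeed, $R$ would be constant on any interval where $R>r_s$, whereas $r_s$ increases in the direction of integration. Equality cannot hold at an interior point either: the two graphs would be tangent there, but $R'=0$ and $r_s'<0$. Therefore,
\be
\label{horizoneq}
R'^2+P(R,x)=0\,,\qquad\text{with}\qquad R'<0\,,\quad \rin<R<r_s\qquad\text{for }0<\sigma<\pi/2\,.
\ee
This is the null hypersurface equation of \cite{ABCH,BLMMN}, but we impose no condition at $\sigma=0$. Extended to the sphere by equatorial symmetry, $R$ is a barrier, and thus $\{r\le R\}\subset\cB$.

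It remains to show that every point with $r>R$ escapes. After moving along a short timelike curve, we may assume that $0<\sigma<\pi/2$. We set $\epsilon\equiv r-R(\sigma)>0$ and follow the path $r=R(\sigma)+\epsilon$ with $\sigma$ increasing. By \eqref{Pr},
\be
P(R+\epsilon,x)>P(R,x)=-R'^2\,.
\ee
Together with $R'<0$, this shows that the path is admissible in the sense of \eqref{cone}. Since $P(\rin+\epsilon,1)>0$, it enters the region $P>0$ before reaching $\sigma=\pi/2$. From there, the outgoing radial path stays in $P>0$ by \eqref{Pr}, so it is admissible and reaches arbitrarily large $r$. We have proved that
\be
\label{BH}
\cB=\{r\le R(\theta)\}\qquad\text{for }a\le a_*\,.
\ee
In particular, the event horizon has topology $\mathbb R\times S^2$ and it hides the whole boundary $r=0$. Furthermore, \eqref{trapped} implies that $w\le R$ for every barrier $w$.

\subsection{Beyond the extremal spin}
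\label{sec3C}

For $a>a_*$, we have $P(r,1)>0$ for all $r>0$. Regions where $P<0$ may still exist, but they trap nothing. To see this, we start from any point, with $0<\sigma<\pi/2$ as above, and build an admissible path in three steps.

First, we move radially inwards, which \eqref{cone} always allows. As $P\to a^2$ when $r\to0$ at fixed $\theta\ne\pi/2$, we reach a radius $r_2>0$ at which $P>0$. Second, we increase $x$ at fixed $r=r_2$, which keeps $P$ positive by \eqref{Px}. We stop at a value $x_2<1$ so close to $1$ that $P(r,x_2)>0$ for all $r\ge r_2$. Such a value exists by compactness, since $P>0$ uniformly at large $r$. Third, we move radially outwards to infinity. Hence,
\be
\cB=\emptyset\qquad\text{for }a>a_*\,.
\ee

Let us also check that the curvature singularity is visible. On the path $r=\kappa\cos^2\theta$, we have $P\ge a^2-2\kappa(1+|\alpha|)$, which is positive for a small constant $\kappa>0$. This path is thus the projection of a timelike curve which comes out of the ring $\rho=0$ and can be continued to infinity. Along it, the Ricci scalar \eqref{ricci} diverges like $\cos^{-4}\theta$ as $\theta\to\pi/2$. This completes the proof of (i).

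\section{The shape of the event horizon}
\label{sec4}

In this section, we assume $a\le a_*$ and study the regularity of $R$. In \S\ref{sec4A}, we show that it can only fail at the outer latitude, and we introduce the critical spin $a_c$. We prove in \S\ref{sec4B} that $a_c$ separates regular horizons from creased ones. The exact differentiability class is computed in \S\ref{sec4C}.

\subsection{Analyticity away from the outer latitude and the critical spin}
\label{sec4A}

For $0<x<1$, Eq.~\eqref{horizoneq} reads
\be
\label{horx}
4x(1-x)R_x^2+P(R,x)=0\,,
\ee
with $P<0$, so $R$ is analytic there. Near the inner latitude, we set $\xi=1-x$ and $R=\rin+\xi v(\xi)$. The equation becomes
\be
\xi v_\xi=-v+\tfrac12\sqrt{q_1-p_1v+O(\xi)}\,,\qquad p_1\equiv P_r(\rin,1)\ge0\,,\quad q_1\equiv P_x(\rin,1)>0\,,
\ee
where the expression under the square root is analytic in $(\xi,v)$. At $\xi=0$, the right-hand side vanishes at the positive root $v_0$ of $4v^2+p_1v=q_1$, and its $v$-derivative there is $-1-p_1/(8v_0)<0$.

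The Briot--Bouquet theorem \cite{Hille} states that an equation $\xi v_\xi=h(\xi,v)$, with $h$ holomorphic and $h(0,v_0)=0$, has a unique holomorphic solution with $v(0)=v_0$ provided that $h_v(0,v_0)$ is not a positive integer. This solution depends holomorphically on any parameters of $h$. Here it solves \eqref{ivp}, so it coincides with $R$. Since $\xi$ is an analytic function on the sphere, the horizon is analytic away from the outer latitude. Moreover, for $a<a_*$ the zero $\rin$ is simple, and $R(x)$ is then analytic in $(\alpha,a)$ at any fixed $x>0$.

The behaviour at the outer latitude is governed by
\be
p\equiv P_r(\rout,0)>0\,,\qquad q\equiv P_x(\rout,0)>0\,,\qquad\Gamma\equiv\frac{16\,q}{p^2}\,.
\ee
The necessary condition found in \cite{ABCH} is $\Gamma\le1$. Let us verify that it defines an interval $a\le a_c$, with $a_c<a_*$.

For $\alpha<0$, we set $\delta\equiv\sqrt{1-a^2}$. Then $\rout=1+\delta$, $p=2\delta$ and $q=|\alpha|a^2$, so that
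\be
\label{Gammaneg}
\Gamma=\frac{4|\alpha|a^2}{1-a^2}\,,\qquad a_c=\frac{1}{\sqrt{1-4\alpha}}\,.
\ee
At $a=a_c$, we have $P(1,1)=a_c^2(1+2|\alpha|)-1<0$, and therefore $a_c<a_*$.

For $\alpha>0$, the radius $r=\rout$ solves $a^2(r-2\alpha)=r^2(2-r)$. It lies in the interval $(1+\alpha,2)$, since $P(1+\alpha,0)<0<P(2,0)$. It decreases with $a$, since $\partial P(r,0)/\partial a^2=1-2\alpha/r>0$. A direct calculation gives
\be
\label{Gammapos}
p=\frac{3r^2-4r+a^2}{r}=2\,\frac{r^2-(1+3\alpha)r+4\alpha}{r-2\alpha}\,,\qquad
\Gamma=\frac{16\,\alpha(1-\alpha)\,r(2-r)}{\big[r^2-(1+3\alpha)r+4\alpha\big]^2}\,.
\ee
As $r$ increases, the numerator of $\Gamma$ decreases, while the bracket is positive and increases. Thus $\Gamma$ increases strictly with $a$. It vanishes as $a\to0$, and at $a=1$ it equals $16(r^2+1)/(3r-1)^2>1$. Hence, $\Gamma=1$ at a unique value $a_c(\alpha)<1=a_*$, which depends continuously on $\alpha$.

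\subsection{Regular and creased horizons}
\label{sec4B}

By \eqref{horizoneq}, $R'(0)$ vanishes if and only if $R(0)=\rout$. To decide when this happens, we write $R=\rout-x\,u(x)$, with $u>0$. Since $R_x<0$, Eq.~\eqref{horx} becomes
\be
\label{ueq}
x\,u_x=f(x,u)\equiv-u+\frac12\sqrt{\frac{-P(\rout-xu,x)}{x(1-x)}}\,.
\ee
The expression under the square root is analytic at $x=0$, and it equals $pu-q+O(x)$ for bounded $u$.

We start with $a>a_c$, and we suppose that $R(0)=\rout$. The function $U=\rout-R$ then satisfies $U(0)=0$ and $4x(1-x)U_x^2\le-P(R,0)\le CU$ for some constant $C$. This integrates to $U=O(x)$, so $u$ is bounded. On the other hand, for all $u$,
\be
pu-q\le4u^2-\frac{p^2}{16}(\Gamma-1)\,.
\ee
Since $\Gamma>1$, it follows that $xu_x\le-c$ for small $x$, with a constant $c>0$. Then $u$ diverges as $x\to0$, which is a contradiction. Therefore $R(0)<\rout$, and
\be
R'(0)=-\sqrt{-P(R(0),0)}\neq0\,.
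\ee
The horizon has a crease at the equator if $\alpha>0$, and conical tips at the poles if $\alpha<0$.

We turn to $a\le a_c$. Here, a local analysis is not enough, because $R$ is fixed at the inner latitude and could still arrive below $\rout$. To exclude this, we use the functions
\be
\label{w}
w=1+\delta\sqrt{1-\frac x2}\quad\text{if }\alpha<0\,,\qquad\qquad w=\rout-\frac p8\,x\quad\text{if }\alpha>0\,.
\ee
We show in Appendix~\ref{AppA} that they are barriers whenever $\Gamma\le1$. Both have the expansion $w=\rout-px/8+O(x^2)$. The inequalities $w\le R\le r_s$ then give $R(0)=\rout$ and
\be
\label{range}
\frac qp+O(x)\le u\le\frac p8+O(x)\,.
\ee

The zeros of $f(0,u)$ are $u_\pm=p\,(1\pm\sqrt{1-\Gamma})/8$. In the range $q/p\le u\le p/8$, the function $f(0,u)$ is negative for $u<u_-$ and positive for $u>u_-$. Given $\epsilon>0$, the derivative $du/d(-\log x)=-f$ is thus, for small $x$, bounded away from zero and directed towards $u_-$ whenever $|u-u_-|\ge\epsilon$. It follows that $u\to u_-$ and $xu_x\to0$ as $x\to0$, hence $R_x\to-u_-$. Differentiating \eqref{horizoneq}, we get
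\be
R''=-\frac12\Big(P_r+\frac{P_x}{R_x}\Big)\;\longrightarrow\;-2u_-\,,\qquad\qquad\frac{R'}{\sigma}\;\longrightarrow\;-2u_-\,.
\ee
Therefore $R$ is a $C^2$ function on the sphere, including at $a=a_c$. This proves (ii).

The two regimes have a simple interpretation. The generators of the horizon are tangent to the gradient of $r-R$, so they obey
\be
\frac{d\sigma}{d\tau}=-\frac{R'}{\rho\,g^{\tau r}}>0\qquad\text{for }0<\sigma<\pi/2\,.
\ee
They drift from the outer latitude to the inner one, which confirms that the horizon is never a Killing horizon. For $a\le a_c$, we have $R'=O(\sigma)$, and the generators approach the outer latitude only as $\tau\to-\infty$. For $a>a_c$, they start from it at a finite time. New generators then join the horizon at all times, through the crease or the tips. This is the usual role of non-differentiable points on event horizons \cite{BeemKrolak,GadiouxReall}, here in a stationary setting.

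\subsection{The differentiability class below the critical spin}
\label{sec4C}

We now assume $a<a_c$. In terms of $z=u-u_-$, which tends to zero with $x$, Eq.~\eqref{ueq} reads
\be
\label{zeq}
xz_x=\mu z+G(x,z)\,,\qquad\mu=f_u(0,u_-)=\frac{p}{8u_-}-1>0\,,
\ee
where $G=O(|x|+|z|^2)$ is analytic in $(x,z,\alpha,a)$. We define
\be
\label{nu}
\nu\equiv2(1+\mu)=\frac{2}{1-\sqrt{1-\Gamma}}\,.
\ee

Let us fix a point of the parameter space, where $\mu=\mu_0$. We set $m=\mu_0$ if $\mu_0$ is an integer, and $m=0$ otherwise. We show in Appendix~\ref{AppB} that, for nearby parameters, there is an analytic change of variable $\zeta=z+O(|x|+|z|^2)$ which brings \eqref{zeq} to the form
\be
\label{normal}
x\zeta_x=\mu\zeta+b\,x^m\,.
\ee
Both $\zeta$ and the constant $b$ are analytic in $(\alpha,a)$, and $b=0$ when $m=0$. Along the horizon, the quantity
\be
K\equiv x^{-\mu}\big[(\mu-m)\zeta+b\,x^m\big]
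\ee
is independent of $x$. Evaluating it at a fixed small $x>0$ and using \S\ref{sec4A}, we see that $K$ is an analytic function of $(\alpha,a)$ near the chosen point. The solution of \eqref{normal} is
\be
\zeta=\frac{Kx^\mu-b\,x^m}{\mu-m}\quad\text{if }\mu\neq m\,,\qquad\qquad
\zeta=x^m\,({\rm const}+K\log x)\quad\text{if }\mu=m\,,
\ee
and $K=b$ in the second case.

If $K=0$, then $R$ is analytic in $x$ and the horizon is analytic everywhere. If $K\ne0$, then $R$ is the sum of an analytic function of $x$ and of a remainder $S$ which satisfies, with a constant $C\neq0$,
\be
\label{singular}
S\sim C\,\sigma^{\nu}\quad\text{if }\nu\notin2\mathbb N\,,\qquad\qquad S\sim C\,\sigma^\nu\log\sigma\quad\text{if }\nu\in2\mathbb N\,.
\ee
The derivatives of order $k$ of $S$ are $O(\sigma^{\nu-k}|\log\sigma|)$, so $R$ is $C^k$ for $k<\nu$. If $R$ were $C^k$ with $k\ge\nu$, its Taylor polynomial along a meridian would be even and would approximate it up to $o(\sigma^\nu)$, which contradicts \eqref{singular}. Hence, when $K\neq0$, the horizon is $C^k$ if and only if $k<\nu$.

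Let $\cZ$ be the set of parameters for which the horizon is analytic. Locally, it is the zero set of the analytic function $K$. The two regions $\{\alpha<0,\ 0<a<a_c\}$ and $\{0<\alpha<1,\ 0<a<a_c\}$ are connected. By the identity theorem, $\cZ$ either fills such a region or has measure zero in it. It is therefore enough to find one point with $K\ne0$ in each region.

We look for such points on the curve $\Gamma=3/4$, where $\mu=m=1$, $u_-=p/16$ and $q=12u_-^2$. On this curve, $K=b=f_x(0,u_-)$. If we expand the residual \eqref{barrier} of the linear profile as $E[\rout-u_-x]=E_2\,x^2+O(x^3)$, then \eqref{ueq} gives $K=-E_2/(8u_-)$. We find in Appendix~\ref{AppA} that
\be
\label{E2}
E_2\le-\frac{3}{16}\,u_-^2\quad\text{if }\alpha>0\,,\qquad\qquad
E_2=\frac{3u_-^2}{2}\;\frac{2-2\delta-3\delta^2}{1+\delta}\quad\text{if }\alpha<0\,.
\ee
For $\alpha<0$, the curve is parametrized by $\delta\in(0,1)$, with $|\alpha|=3\delta^2/[16(1-\delta^2)]$. Thus $K$ does not vanish identically in either region, and $\cZ$ has measure zero.

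Finally, $E_2$ has a simple zero at $\delta=(\sqrt7-1)/3$, which corresponds to
\be
\label{special}
\alpha=-\frac{\sqrt7-2}{8}\,,\qquad a^2=\frac{1+2\sqrt7}{9}\,.
\ee
At this point, the event horizon is analytic although it is not a Killing horizon. Since the zero is simple, the gradient of $K$ does not vanish there, and the implicit function theorem provides a curve of analytic horizons through it. This completes the proof of (iii).

\section{Discussion and perspectives}
\label{sec5}

We have determined the black hole region of the disformed Kerr solution for all values of its parameters. At fixed $\alpha\neq0$ and increasing spin, the solution is first a black hole with a $C^2$ horizon, then a black hole with a crease or conical tips, and finally a naked singularity. The metric is analytic near the horizon in both black hole regimes, so the crease is not a defect of the geometry or a layer of matter. It is a feature of the boundary of the visible region, and it gives no reason to discard these solutions.

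This enlarges the family of black holes available for comparison with observations. In terms of the spin $\chi$ measured at infinity, the exact bound is $\chi\le\chi_*$, where
\be
\chi_*=\sqrt{1-\alpha}\quad\text{if }\alpha>0\,,\qquad\qquad\chi_*=\sqrt{r_*}\,(2-r_*)\quad\text{if }\alpha<0\,.
\ee
It is always smaller than the Kerr value $1$. For $\alpha=-1$, the bound $a\le a_c$ gives $\chi\lesssim0.63$, whereas black holes exist up to $\chi_*\simeq0.85$. As $\alpha\to-\infty$, these two values tend to $1/2$ and $4/(3\sqrt3)\simeq0.77$. We also see that the disformal map does not preserve cosmic censorship in either direction. For $\alpha>0$ and $M<a\le M_1$, it turns a naked Kerr singularity into a black hole. For $\alpha<0$ and $a_*M_1<a\le M$, it does the opposite. All these statements concern the metric \eqref{metric}, to which matter is minimally coupled. They apply as well to the Doran-like solution of Ho\v{r}ava gravity given in \cite{DeveciogluPark}, which is \eqref{metric} with $1-\alpha=\gamma^{-2}$ after a rescaling of time.

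Several questions remain open. We have not determined the whole set $\cZ$, and in particular we do not know whether it meets the region $\alpha>0$. We have not addressed stability, nor the horizons seen by perturbations which propagate on other cones. Finally, the mechanics of non-Killing horizons \cite{DelPorroMazza} has been formulated for regular horizons, and the solutions with $a_c<a\le a_*$ provide an exact setting in which to extend it to horizons with a crease.

\appendix

\section{Explicit barriers}
\label{AppA}

In terms of $x$, the residual \eqref{barrier} is $E[w]=4x(1-x)w_x^2+P(w,x)$. We prove that $E[w]\le0$ for the functions \eqref{w} when $\Gamma\le1$, and we derive \eqref{E2}.

\subsection{The case $\alpha<0$}

Here $q=\Gamma\delta^2/4$ and
\be
\label{Eneg}
E[w]=4x(1-x)w_x^2+(w-1)^2-\delta^2+\frac{2q\,x\,w}{\rho_w}\,,\qquad\rho_w\equiv w^2+a^2(1-x)\,.
\ee
For $w=1+\delta y$ with $y=\sqrt{1-x/2}$, we have the two identities
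\be
4x(1-x)w_x^2+(w-1)^2-\delta^2=-\frac{\delta^2x}{2(2-x)}\,,\qquad
\rho_w-(2-x)\,w=\delta x\Big(y+\frac\delta2\Big)\,.
\ee
The second one gives $w/\rho_w\le1/(2-x)$. Therefore,
\be
E[w]\le\frac{\delta^2x}{2(2-x)}\,(\Gamma-1)\le0\,.
\ee

To compute $E_2$, we take instead $w=1+\delta-u_-x$, with $u_-=\delta/8$ and $q=12u_-^2$. At $x=0$, we have $\rho_w=2(1+\delta)$ and $d\rho_w/dx=-2(1+\delta)u_--a^2$. The coefficient of $x^2$ in \eqref{Eneg} is then
\be
E_2=-3u_-^2+2q\,\frac{d}{dx}\Big(\frac{w}{\rho_w}\Big)\Big|_{x=0}
=-3u_-^2+24u_-^2\,\frac{1-3\delta^2/4}{4(1+\delta)}\,,
\ee
which is the expression given in \eqref{E2}.

\subsection{The case $\alpha>0$}

We write $r$ for $\rout$ and consider $w=r-cx$ with $0<c<r$. The function $P(w,0)=w^2-2w+a^2-2\alpha a^2/w$ is the sum of a quadratic polynomial and of a concave function. It vanishes at $w=r$ with slope $p$, so that
\be
P(w,0)\le-pcx+c^2x^2\,.
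\ee
Using $q=2\alpha a^2(r^2+a^2)/r^3$ and $w\le r$, we also have
\be
P(w,x)-P(w,0)=\frac{2\alpha a^2x\,(w^2+a^2)}{w\,(w^2+a^2x)}\le q\,x\,\frac{r^3}{w^3}\,.
\ee
Adding the derivative term, we obtain
\be
\label{Epos}
E[w]\le x\Big[4c^2-pc-3c^2x+q\Big(1-\frac{cx}{r}\Big)^{-3}\Big]\,.
\ee
Furthermore, \eqref{Gammapos} together with $a\le1$ and $1<r<2$ gives $p/r\le3-4/r+1/r^2\le5/4$.

For $c=p/8$, we have $q=4\Gamma c^2$ and $c/r\le5/32$. Hence,
\be
E[w]\le4c^2x\Big[\Gamma\Big(1-\frac{5x}{32}\Big)^{-3}-1-\frac{3x}{4}\Big]\,.
\ee
The bracket is convex in $x$. For $\Gamma\le1$, it is non-positive at $x=0$, and also at $x=1$ because $(32/27)^3<7/4$. Therefore $E[w]\le0$ on $[0,1]$.

For $\Gamma=3/4$ and $c=u_-=p/16$, the terms of order $x$ vanish on both sides of \eqref{Epos}. Comparing the terms of order $x^2$, and using $q=12u_-^2$ and $u_-/r\le5/64$, we get
\be
E_2\le3u_-^2\Big(\frac{12u_-}{r}-1\Big)\le-\frac3{16}\,u_-^2\,.
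\ee

\section{The normal form at the outer latitude}
\label{AppB}

Eq.~\eqref{normal} is a Poincar\'e--Dulac normal form \cite{IY}. We give a short proof, because we need the variable $x$ to be unchanged and the dependence on the parameters to be analytic across resonances.

We look for $\zeta=z+\eta(x,z)$, where $\eta$ belongs to the ideal $I$ of power series generated by $x$ and $z^2$. Note that $G\in I$. Eq.~\eqref{zeq} is mapped to \eqref{normal} if
\be
\label{homological}
L\eta-b\,x^m=-G\,(1+\eta_z)\,,\qquad L\equiv x\partial_x+\mu z\partial_z-\mu\,.
\ee
The operator $L$ multiplies $x^jz^k$ by $d_{jk}=j+(k-1)\mu$. Let the parameters vary in a small complex neighbourhood of the chosen point. There is then a constant $c>0$ such that $|d_{jk}|\ge c\,(1+k)$ for all monomials of $I$, with the single exception of $x^m$ when $m\ge1$.

Given $\Psi=\sum\Psi_{jk}x^jz^k\in I$, we set $\eta_{jk}=\Psi_{jk}/d_{jk}$, except that $\eta_{m0}=0$, and we set $b=-\Psi_{m0}$. In particular $b=0$ if $m=0$. By construction $\Psi=L\eta-bx^m$, and \eqref{homological} becomes the linear equation
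\be
\Psi+G\,\partial_z\eta[\Psi]=-G\,.
\ee
We use the norm $\|\Psi\|=\sum|\Psi_{jk}|\,\epsilon^{2j+k}$, which is submultiplicative. Uniformly in the parameters and for small $\epsilon$, we have
\be
\|\eta[\Psi]\|\le C\|\Psi\|\,,\qquad\|\partial_z\eta[\Psi]\|\le C\epsilon^{-1}\|\Psi\|\,,\qquad\|G\|\le C\epsilon^2\,.
\ee
The map $\Psi\mapsto G\,\partial_z\eta[\Psi]$ thus sends $I$ to itself with norm $O(\epsilon)$. For small $\epsilon$, the equation is solved by a Neumann series, which converges uniformly and is holomorphic in the parameters. Since $\partial\zeta/\partial z=1$ at the origin, the change of variable is locally invertible. Finally, when $m=1$, the coefficient of $x$ in \eqref{homological} gives $b=G_x(0,0)=f_x(0,u_-)$, as used in \S\ref{sec4C}.

\end{document}
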